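\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathrm{SL}(2)\times\mathbb{R}^+}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ad}{\operatorname{ad}}

\title{$\G$ Exceptional Field Theory:\\ Section Condition or Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\G$ Exceptional Field Theory has twelve coordinates, but its section condition lets the fields depend on the M-theory torus or on the type IIB circle, never on both. We show that no local, unitary, maximally supersymmetric theory with finitely many 12-dimensional fields can lift this restriction, whatever its gauge transformations or its number of derivatives. Tree-level factorisation makes the BPS states into a Lie superalgebra whose Cartan metric is the section constraint. One Kaluza-Klein multiplet of each kind then forces a Hagedorn spectrum of quarter-BPS states. We give an explicit lower bound on their degeneracies, which the type II string attains at unit winding and every level. In particular, the ``dichotomic'' supergravity proposed by Abou-Zeid, de Wit, L\"ust and Nicolai does not exist.
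\end{abstract}

\section{The Section Condition}

Eleven-dimensional supergravity on a two-torus and type IIB supergravity on a circle have the same massless sector in nine dimensions. Their Kaluza-Klein towers differ, and in M-theory both are present at once, the IIB modes being membranes wrapped on the torus \cite{Schwarz}. This duality underlies F-theory \cite{Vafa}. It suggests a 12-dimensional field theory whose three compact coordinates are conjugate to the charges of the two towers.

The closest realisation of this idea is the exceptional field theory (EFT) \cite{HS} of the group $\G$, constructed in \cite{BBMR} and presented in \cite{Rudolph}. It has a local action in $9+3$ dimensions, but its section condition removes one of the two towers. That condition comes from asking the generalised Lie derivatives to close \cite{BCKT}. The argument is tied to one ansatz for the gauge symmetry. It leaves open whether other transformation rules, higher derivatives or further fields would allow both towers.

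The question is older than EFT. Abou-Zeid, de Wit, L\"ust and Nicolai \cite{ADLN} proposed to couple both towers to nine-dimensional supergravity, and asked whether this ``dichotomic'' theory is classically consistent (see also \cite{deWit}). Its counterpart for T-duality is weakly constrained double field theory \cite{HZ}, which can in principle be obtained by integrating out string modes \cite{Sen}. The bosonic version was constructed to quartic order in \cite{BCDH}, with all directions compact and Euclidean and with an inverse Laplacian in the vertex. The extensions to Lorentzian signature and to EFT were left open there. Tree diagrams with external charges off the section also arise in the study of loops in EFT \cite{BK}.

We approach the problem through the four-particle test \cite{BC}, which needs no ansatz for the gauge symmetry. The closest earlier work is in four dimensions. Caron-Huot and Zahraee \cite{CZ} computed the massless pole in the scattering of two half-BPS multiplets with misaligned charges, and noted a possible completion with poles at BPS thresholds. Trott \cite{Trott}, building on \cite{HKT}, derived a Jacobi identity for BPS vector multiplets in which the graviphotons take part. He also recovered Kaluza-Klein gravity from one half-BPS multiplet of spin two. The idea that poles of the S-matrix define an algebra of BPS states is due to Harvey and Moore \cite{HM}. In perturbative string theory such algebras have been related to generalised Kac-Moody algebras by means of vertex operators \cite{HM,Neumann} (see also \cite{GP}).

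Here we derive the Lie algebra for BPS multiplets of arbitrary spin, with no worldsheet and no assumption about high energies, and identify its Cartan metric with the section constraint. The algebra then bounds the spectrum from below. Either all BPS charges lie on one section, or the number of BPS states grows exponentially with the mass. Section \ref{sec:setup} gives the precise statement and sections \ref{sec:algebra} to \ref{sec:strings} prove it.

\section{The $\G$ EFT off the Section}
\label{sec:setup}

We keep the $9+3$ split of \cite{BBMR,Rudolph} and expand around flat space with a constant generalised metric $\gM_{MN}$. There are
\begin{itemize}
\item nine external coordinates $x^\mu$, with momenta $p_\mu$ and a metric of mostly plus signature,
\item three periodic coordinates $Y^M=(y^\alpha,y^s)$, with mode numbers $(n_\alpha,n_s)$. We write these in an orthonormal frame as a charge $\lambda=(\vec a,b)$, so that $|\vec a|^2=\gM^{\alpha\beta}n_\alpha n_\beta$ and $b^2=\gM^{ss}n_s^2$.
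\end{itemize}
On a pair of Fourier modes, which may coincide, the section condition $\partial_\alpha\otimes\partial_s+\partial_s\otimes\partial_\alpha=0$ reads
\be
\vec a\,b'+\vec a\,'\,b=0\,.
\label{eq:section}
\ee
A set of charges obeys it if all have $b=0$ (the M-theory section) or all have $\vec a=0$ (the IIB section), and in no other case. We do not impose it.

\subsection{Supersymmetry}

The mode numbers are the central charges of the nine-dimensional $N=2$ algebra \cite{ADLN}. With $\vec a=(a,a^\perp)$, and suppressing the charge conjugation matrix and constant phases,
\be
\{Q^i,Q^j\}=\delta^{ij}\gamma^\mu p_\mu+Z^{ij}\,,\qquad Z=b\,\mathbf{1}+a\,\sigma_3+a^\perp\sigma_1\,.
\label{eq:susy}
\ee
Unitarity implies the bound
\be
M\geq|\vec a|+|b|\,.
\label{eq:bps}
\ee
Massive multiplets that saturate it are of three kinds. Those with $b=0$ are half-BPS and will be called type A. Those with $\vec a=0$ are half-BPS and will be called type B. The smallest ones have 256 states and are the Kaluza-Klein modes of 11-dimensional and IIB supergravity respectively. All others are quarter-BPS and have a multiple of $2^{12}$ states.

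\subsection{The Assumptions}

Without choosing an action, we assume three properties of the classical theory.
\begin{itemize}
\item[(A1)] \emph{Spectrum.} The particles form unitary representations of the super-Poincar\'e algebra \eqref{eq:susy}, with antiparticles and the usual statistics. For each charge there are finitely many below any given mass. The only massless multiplet is the supergravity multiplet.
\item[(A2)] \emph{Locality.} The three- and four-point tree amplitudes $\cT_3$ and $\cT_4$, with all legs incoming, are invariant under this algebra and graded symmetric in their legs. $\cT_3$ is polynomial in momenta and polarisations. $\cT_4$ is meromorphic in complex on-shell momenta, and its only singularities are the simple poles of particle exchange,
\be
\cT_4\sim\frac{\sum_I\cT_3(1,2,I)\,\cT_3(\bar I,3,4)}{(p_1+p_2)^2+M^2}\,.
\label{eq:fact}
\ee
Here $I$ and $\bar I$ run over dual bases of the states of mass $M$.
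\item[(A3)] \emph{Minimal coupling.} At zero momentum the graviton and the three vectors couple as in $N=2$ supergravity. The graviton couples to $p_\mu p_\nu$ with a universal strength $\kappa\neq0$, and the vectors couple minimally to the central charges.
\end{itemize}
Property (A2) holds for supersymmetric field equations whose interactions are polynomial in $\partial_\mu$, of any degree. Their dependence on $\partial_M$ is arbitrary, so projectors on the mode numbers such as those of \cite{HZ} are allowed. The vector coupling in (A3) is the term $A_\mu{}^M\partial_M$ in the covariant derivative of the EFT. Massive fields of any spin may be added, and there may be infinitely many of them.

\subsection{The Result}

Let $\mu$ be the M\"obius function and let
\be
P(q)=\prod_{k\geq1}\left(\frac{1+q^k}{1-q^k}\right)^{8}=\sum_{n\geq0}c_nq^n=1+16q+144q^2+960q^3+5264q^4+\dots\,.
\ee
In every theory obeying (A1)--(A3) the following statements hold.
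\begin{itemize}
\item[(R1)] If the charges of the BPS states do not all obey \eqref{eq:section}, there is a $\beta>0$ such that the number of quarter-BPS states of mass at most $M$ exceeds $e^{\beta M}$ for all large $M$.
\item[(R2)] Suppose there is a type A multiplet of charge $\lambda_A$ and a type B multiplet of charge $\lambda_B$. Then each non-zero integer multiple of $\lambda_A$ or of $\lambda_B$ is carried by exactly 256 BPS states. For $n,w\geq1$ the charge $n\lambda_A+w\lambda_B$ is carried by at least $16\,\ell(n,w)$ quarter-BPS states, where
\be
\sum_{n,w\geq1}\ell(n,w)\,q^nr^w=-\sum_{j\ \mathrm{odd}}\frac{\mu(j)}{j}\,\ln\Big[1-\big(P(q^j)-1\big)\big(P(r^j)-1\big)\Big]\,.
\label{eq:bound}
\ee
\item[(R3)] If a charge $\lambda$ is carried by $16D$ quarter-BPS states, then for $k\geq1$ the charge $k\lambda$ is carried by at least $16\,\ell_k$ of them, where
\be
\ell_k=\frac1k\sum_{j|k,\ j\ \mathrm{odd}}\mu(j)\,D^{k/j}\,.
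\label{eq:raybound}
\ee
\end{itemize}
Both alternatives in (R1) occur. The two sections of the EFT, completed by their fermions, satisfy the assumptions. So does the tree-level type II string on a circle, which violates \eqref{eq:section}.

\section{The Algebra of BPS States}
\label{sec:algebra}

Statements (R2) and (R3) each involve one direction in the $\vec a$ plane, and we will deduce (R1) from them. We therefore rotate the frame so that $a^\perp=0$ and write $\lambda=(a,b)$. If the external legs of a four-point amplitude have such charges, so do the exchanged particles. Formulae are written for even elements of graded spaces. Odd elements are included by multiplying them with anticommuting parameters.

\subsection{Field Content}

The matrix $Z$ is now diagonal, so $Q=Q^1$ and $\tilde Q=Q^2$ anticommute with each other. They generate two ten-dimensional $N=1$ algebras, which we take to have opposite chirality, with momenta
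\be
K=(p\,;\,m)\,,\quad m=a+b\,,\qquad\qquad \tilde K=(p\,;\,\tilde m)\,,\quad \tilde m=a-b\,.
\ee
The section constraint measures the difference between their inner products,
\be
\tilde K\cdot\tilde K'-K\cdot K'=-2\,(ab'+a'b)\,.
\label{eq:difference}
\ee

Call a state \emph{short} if $K^2=0$, that is if $M=|a+b|$. By \eqref{eq:bps} the short states are exactly the BPS states with $ab\geq0$. On them $Q$ acts through a Clifford algebra with eight generators. Its irreducible module is the ten-dimensional Yang-Mills multiplet $S(K)$, with eight vector and eight spinor polarisations. The short states of charge $\lambda$ and momentum $p$ therefore form a tensor product
\be
S(K)\otimes V_\lambda(p)\,.
\ee
The graded space $V_\lambda(p)$ is finite-dimensional by (A1). It is inert under $Q$ and carries the action of $\tilde Q$ and any further spin. Complex Lorentz transformations extend these spaces to holomorphic bundles over the complex mass shell. If $ab=0$ then $\tilde K$ is null as well, and a second Yang-Mills multiplet factors out. Altogether we have
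\be
\begin{array}{|l|l|l|}\hline
\text{Charge}&\text{Multiplet}&V_\lambda\\ \hline
a=b=0&\text{supergravity}&\tilde S(\tilde K)\\
ab=0\,,\ \lambda\neq0&\text{type A or B}&\tilde S(\tilde K)\otimes U_\lambda\\
ab>0&\text{quarter-BPS}&\text{dimension a multiple of }256\\
ab<0&\text{no short states}&0\\ \hline
\end{array}
\label{eq:table}
\ee
Half of each $V_\lambda$ is even and half is odd, because some component of $\tilde Q$ acts invertibly.

\subsection{The Amplitudes}

Supersymmetry fixes the dependence of the amplitudes on the factors $S(K)$. Let $K_1,\dots,K_N$ be non-zero complex null vectors with vanishing sum. We claim that there is exactly one $Q$-invariant linear form on $S(K_1)\otimes\dots\otimes S(K_N)$, up to scale, in each of the following cases:
\begin{itemize}
\item $N=2$,
\item $N=3$ and the $K_i$ are not all parallel,
\item $N=4$ and some $K_i\cdot K_j$ is non-zero.
\end{itemize}
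The tensor product is the irreducible module of a Clifford algebra with $8N$ generators. The total supercharges anticommute, so they span an isotropic subspace of these generators. Its dimension is 16 minus that of the common kernel of the matrices $\Gamma\cdot K_i$ on chiral spinors. This kernel has dimension 8 for one null direction, 4 for two orthogonal null directions, and 0 if some $K_i\cdot K_j\neq0$. The isotropic subspace thus has dimension $4N$ in all three cases and is maximal. A maximal isotropic subspace is a complete set of fermionic annihilation operators, and it annihilates exactly one line.

The three invariants are known from ten-dimensional super-Yang-Mills theory (see section 7.4 of \cite{GSW}). For $N=2$ it is the pairing, equal to $e_1\cdot e_2$ on vectors. For $N=3$ it is the totally antisymmetric vertex $A_3$. On three vectors
\be
A_3=(e_1\cdot e_2)(e_3\cdot K_1)+(e_2\cdot e_3)(e_1\cdot K_2)+(e_3\cdot e_1)(e_2\cdot K_3)\,,
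\label{eq:A3}
\ee
and its other components are of the form $\bar\zeta_1(\Gamma\cdot e_3)\zeta_2$. For $N=4$ it is the totally symmetric kinematic factor $\cK$, the completion of $t_8F^4$, which is polynomial in momenta and polarisations. Put
\be
s=(K_1+K_2)^2\,,\qquad t=(K_2+K_3)^2\,,\qquad u=(K_3+K_1)^2\,,\qquad s+t+u=0\,.
\ee
We normalise $\cK$ so that on polarisations orthogonal to all the momenta
\be
\cK=-\tfrac12\big[\,tu\,(e_1\cdot e_2)(e_3\cdot e_4)+us\,(e_2\cdot e_3)(e_1\cdot e_4)+st\,(e_3\cdot e_1)(e_2\cdot e_4)\,\big]\,.
\label{eq:K}
\ee
The metric on such polarisations has rank at least four, so $\cK\neq0$ unless $s=t=u=0$.

At $s=0$ and $u\neq0$, gluing two vertices gives an invariant and hence a multiple of $\cK$. On the polarisations of \eqref{eq:K} the glued expression is $(e_1\cdot e_2)(e_3\cdot e_4)\,K_1\cdot K_3$. Therefore
\be
\sum_IA_3(1,2,I)\,A_3(\bar I,3,4)=\frac{\cK}{u}\qquad\text{at }s=0\,.
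\label{eq:glue}
\ee

It follows from uniqueness that the pairing of particles with antiparticles induces a non-degenerate symmetric pairing $(\ ,\ )$ of $V_\lambda(p)$ with $V_{-\lambda}(-p)$. It also follows that the amplitudes of short states take the form
\be
\cT_3=A_3\otimes f\,,\qquad \cT_4=\cK\otimes F\,,
\label{eq:reduced}
\ee
where $f$ and $F$ are multilinear forms on the spaces $V_\lambda$. The form $f$ is totally antisymmetric, and holomorphic wherever the momenta are not all parallel. Away from $s=t=0$, the form $F$ has only the poles of $\cT_4$.

\subsection{The Jacobi Identity}

The particles exchanged at $s=0$ have mass $|m_1+m_2|$, so they are short. Define
\be
C_s=\sum_If(1,2,I)f(\bar I,3,4)\,,\quad C_t=\sum_If(2,3,I)f(\bar I,1,4)\,,\quad C_u=\sum_If(3,1,I)f(\bar I,2,4)\,,
\ee
where the sums run over dual bases of the exchanged spaces $V$. We now show that
\be
C_s+C_t+C_u=0
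\label{eq:jacobi}
\ee
whenever $K_1,K_2,K_3$ are linearly independent and mutually orthogonal.

At such a point $p_1,p_2,p_3$ are also independent, since a totally null subspace cannot contain the tenth coordinate axis. The map from the $p_i$ to their Gram matrix is then a submersion. So the space of on-shell momenta is smooth there, and $s,t$ are part of a system of local coordinates. By (A1) there is a neighbourhood in which the only possible poles are at $s=0$, $t=0$ and $u=0$.

In this neighbourhood $\cN=stu\,F$ is holomorphic outside the set $s=t=0$. That set has codimension two, so $\cN$ extends holomorphically across it by Riemann's second extension theorem \cite{GR}. Equations \eqref{eq:fact} and \eqref{eq:glue} give $F\sim C_s/(su)$ near $s=0$. Together with the cyclic permutations of $1,2,3$ this yields
\be
\cN\big|_{s=0}=t\,C_s\,,\qquad \cN\big|_{t=0}=u\,C_t\,,\qquad \cN\big|_{u=0}=s\,C_u\,.
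\label{eq:N}
\ee
Hold the other coordinates fixed and expand $\cN=\cN_1s+\cN_2t+\dots\,$. The three equations say that at the origin $C_s=\cN_2$, $C_t=-\cN_1$ and $C_u=\cN_1-\cN_2$. Their sum is \eqref{eq:jacobi}.

\subsection{The Rest Frame}

For spinning particles $f$ depends on the momenta. To obtain structure constants we bring all legs to rest, meaning $K_i=m_iK_0$ with $K_0=(1,0,\dots,0\,;1)$. The vertex $A_3$ vanishes there. This is clear from \eqref{eq:A3} for vectors. For spinors it follows by writing $\zeta_i=(\Gamma\cdot K_0)\eta_i$ and using $e\cdot K_0=0$. So \eqref{eq:reduced} does not define $f$ at rest, and we need three facts about the limit.

First, \emph{for three massive legs $f$ extends continuously to the rest frame.} By a Lorentz transformation depending holomorphically on $p_1$ we may set $K_1=m_1K_0$. The mass shell conditions then give $K_2=m_2K_0+\xi$, where $\xi\in\CC^8$ is spatial and $\xi^2=0$. Thus $f$ is holomorphic on a quadric cone minus its vertex. The cone is a normal variety, being a hypersurface whose singular set has codimension greater than one. The extension theorem holds on normal varieties \cite{GR}, so $f$ extends to $\xi=0$.

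Second, \emph{if the three massive legs are all of type A, or all of type B, then $f$ vanishes at rest.} In this case the uniqueness argument applies to $\tilde Q$ too and gives
\be
f=\tilde A_3\otimes g\,,
\label{eq:g}
\ee
with $g$ a totally symmetric form on the spaces $U_\lambda$. The form $g$ extends to $\xi=0$ by the argument just given, while $\tilde A_3$ vanishes there.

Third, let legs 1 and 2 be massive with opposite charges, and let leg 3 be massless with momentum $\rho k$ for a fixed null $k\in\CC^8$. We let $\rho\to0$ while legs 1 and 2 come to rest. Normalised vector polarisations $\tilde e$ are independent of $\rho$, and normalised spinors $\tilde\zeta$ scale as $\sqrt\rho$. Then
\be
f(\phi_1,\phi_2,\tilde e)\to\kappa\,(\tilde e\cdot\tilde K_1)\,(\phi_1,\phi_2)\,,\qquad f(\phi_1,\phi_2,\tilde\zeta)\to0\,.
\label{eq:soft}
\ee
To see this, choose a unit vector $\varepsilon$ orthogonal to all momenta, and a nine-dimensional null vector $e$ with $e\cdot k=0$ and $e^0\neq0$. For any $\psi\in\tilde S$,
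\be
\cT_3(\varepsilon\otimes\phi_1,\ \varepsilon\otimes\phi_2,\ e\otimes\psi)=(e\cdot p_1)\,f(\phi_1,\phi_2,\psi)\,.
\ee
For $\psi=\tilde\zeta$ the left side is $O(\sqrt\rho)$ by (A2). For $\psi=e$ the third leg is a graviton, and by (A3) the left side tends to $\kappa(e\cdot p_1)^2(\phi_1,\phi_2)$. Such vectors $e$ span all nine-dimensional polarisations, so \eqref{eq:soft} holds for these.

It remains to take for $\psi$ the unit vector in the tenth direction. The third leg is then one of the three vectors. By (A3), $f\to\sigma(\lambda_1)(\phi_1,\phi_2)$, where the linear function $\sigma$ is fixed by the massless supergravity. We may evaluate it on the Kaluza-Klein modes of 11-dimensional and IIB supergravity. These obey \eqref{eq:g}, so on transverse polarisations $f$ is proportional to $\tilde e\cdot\tilde K_1$, with the coefficient $\kappa$ already found. Hence $\sigma=\kappa\tilde m$ on both axes, and by linearity for all charges. This completes the proof of \eqref{eq:soft}.

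\subsection{The Algebra}

From now on $V_\lambda$, for $\lambda\neq0$, denotes the space at rest. Let $\fh$ be the complexified $(a,b)$ plane with the metric
\be
(\lambda,\lambda')=-2\kappa^2\,(ab'+a'b)\,,
\label{eq:cartan}
\ee
which is the left side of the section condition \eqref{eq:section} up to a factor. The space
\be
\fg=\fh\oplus\bigoplus_{\lambda\neq0}V_\lambda
\ee
then has a non-degenerate symmetric form. We take $\fh$ to be abelian, and for $h\in\fh$, $\phi\in V_\lambda$ and $\chi\in V_{\lambda'}$ we define
\be
\begin{aligned}
{}[h,\phi]&=(h,\lambda)\,\phi\,,\\
[\phi,\chi]&=(\phi,\chi)\,\lambda&&\text{if }\lambda+\lambda'=0\,,\\
([\phi,\chi],\psi)&=f(\phi,\chi,\psi)&&\text{if }\lambda+\lambda'\neq0\,,\ \psi\in V_{-\lambda-\lambda'}\,.
\end{aligned}
\label{eq:bracket}
\ee
This bracket is antisymmetric, adds the charges and leaves the form invariant. \emph{It makes $\fg$ a Lie superalgebra.}

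To prove this we must show that $([\phi_1,\phi_2],[\phi_3,\phi_4])$ sums to zero over the cyclic permutations of $1,2,3$. The sum is totally antisymmetric in its four entries. If one entry lies in $\fh$ it vanishes by charge conservation. Otherwise, take independent $\xi_2,\xi_3\in\CC^8$ spanning a totally null plane, and set
\be
K_i=m_iK_0+\rho\,\xi_i\,,\qquad \xi_1=0\,,\qquad \xi_4=-\xi_2-\xi_3\,.
\label{eq:family}
\ee
For $\rho\neq0$ these momenta satisfy the conditions of \eqref{eq:jacobi}. Now let $\rho\to0$. If $\lambda_1+\lambda_2\neq0$, the exchanged states are massive or absent, and $C_s\to([\phi_1,\phi_2],[\phi_3,\phi_4])$ by continuity. If $\lambda_1+\lambda_2=0$, the supergravity multiplet is exchanged, and \eqref{eq:soft} and \eqref{eq:difference} give
\be
C_s\to\kappa^2\,(\tilde K_1\cdot\tilde K_3)\,(\phi_1,\phi_2)(\phi_3,\phi_4)=(\lambda_1,\lambda_3)\,(\phi_1,\phi_2)(\phi_3,\phi_4)\,.
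\ee
This is again $([\phi_1,\phi_2],[\phi_3,\phi_4])$. The other two channels behave in the same way, so the limit of \eqref{eq:jacobi} is the Jacobi identity of $\fg$.

\section{Relation to M-Theory and F-Theory}
\label{sec:MF}

We first show that one half-BPS multiplet implies its whole Kaluza-Klein tower, with no extra spin or multiplicity. This is the nine-dimensional counterpart of the result of \cite{Trott} mentioned above. The mechanism is the associativity familiar from theories of several gravitons \cite{CW}.

Let all four legs be of type A, or all of type B. Then $\tilde K_i\cdot\tilde K_j=K_i\cdot K_j$, and invariance under $\tilde Q$ gives $F=\tilde\cK\otimes\Phi$. Define $G_s,G_t,G_u$ from $g$ as $C_s,C_t,C_u$ were defined from $f$. Using \eqref{eq:glue} twice we find $\Phi\sim G_s/(su^2)$ near $s=0$. As before, $stu\,\Phi$ is holomorphic near $s=t=0$. Its restrictions to the three channels are $-G_s$, $-G_t$ and $-G_u$. Hence on the momenta \eqref{eq:family}
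\be
G_s=G_t=G_u\,.
\label{eq:assoc}
\ee

Let $U$ be the sum of the spaces $U_\lambda$ on the chosen axis together with a unit $\mathbf1$ of charge zero, and put $(\mathbf1,\mathbf1)=\kappa^{-2}$. Define a graded commutative product by $\phi\chi=\kappa^2(\phi,\chi)\mathbf1$ for opposite charges, and by $(\phi\chi,\psi)=g(\phi,\chi,\psi)$ at rest otherwise. The pairing is invariant. By continuity and \eqref{eq:soft}, $G_s\to(\phi_1\phi_2,\phi_3\phi_4)$ as $\rho\to0$, so \eqref{eq:assoc} makes the product associative.

Any non-zero $\phi\in U_\lambda$ of definite parity is invertible, because the pairing is non-degenerate. It cannot be odd, since it would then square to zero. Multiplication by $\phi^n$ is therefore an even isomorphism from $\CC\mathbf1$ to $U_{n\lambda}$, and
\be
V_{n\lambda}=\tilde S(\tilde K)\qquad\text{for all integers }n\neq0\,.
\label{eq:tower}
\ee
This proves the first statement of (R2). A type A multiplet brings with it the tower of a circle in the M-theory torus, and a type B multiplet brings the tower of the IIB circle.

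Now suppose both are present. Passing to antiparticles if necessary, we may take $\lambda_A=(a,0)$ and $\lambda_B=(0,b)$ with $b>0$, and we orient the $a$ axis so that $a>0$. Choose non-zero even elements $\phi\in V_{\lambda_A}$, $\phi'\in V_{-\lambda_A}$ and $\chi\in V_{\lambda_B}$ with $(\phi',\phi)=1$. The last line of \eqref{eq:table} gives $[\phi',\chi]=0$. The Jacobi identity then reads
\be
[\phi',[\phi,\chi]]=[[\phi',\phi],\chi]=2\kappa^2ab\,\chi\neq0\,.
\label{eq:obstruction}
\ee
So $[\phi,\chi]$ is non-zero, and there is a quarter-BPS particle of charge $\lambda_A+\lambda_B$.

The dichotomic theory of \cite{ADLN} has no such particle, and so it does not exist. The same holds for any local supersymmetric version of the $\G$ EFT in which $\partial_\alpha\partial_s=0$ is imposed on single fields but not on products. The obstruction appears at quartic order and no higher-derivative term removes it. This is compatible with \cite{Sen}, since integrating out the quarter-BPS particle leaves its pole in the quartic vertex.

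\section{Strings}
\label{sec:strings}

One might hope to repair the theory by adding a few fields. The brackets within a tower already suggest otherwise. They vanish unless the charges are opposite, so for $\phi_n\in V_{n\lambda_A}$ and $\phi'_{n'}\in V_{n'\lambda_A}$, acting on states with $w$ units of $\lambda_B$,
\be
[\ad\phi_n,\ad\phi'_{n'}]=-2\kappa^2ab\;w\,n\,\delta_{n+n',0}\,(\phi_n,\phi'_{n'})\,.
\ee
These are the relations of the eight bosonic and eight fermionic oscillators of a superstring, in the manner of the DDF operators \cite{DDF}. We now determine exactly which states the two towers generate.

\subsection{Absence of Relations}

We treat (R2) and (R3) together. In each case we restrict $\fg$ to a lattice $\Lambda$ of charges and define an abstract graded Lie superalgebra $L$.
\begin{itemize}
\item For (R2), $\Lambda=\ZZ\lambda_A+\ZZ\lambda_B$, and $L$ is the free product of the abelian algebras $\fa=\bigoplus_{n>0}V_{n\lambda_A}$ and $\fb=\bigoplus_{w>0}V_{w\lambda_B}$. Its generators are the elements of $\fa$ and $\fb$.
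\item For (R3), we call the given charge $\lambda_0$ and arrange $a,b>0$ as before. Then $\Lambda=\ZZ\lambda_0$, and $L$ is the free Lie superalgebra generated by $V_{\lambda_0}$.
\end{itemize}
We claim that \emph{the natural homomorphism $\pi:L\to\fg$ is injective.} The proof adapts the Casimir argument that determines the relations of Kac-Moody and Borcherds algebras \cite{GK,Borcherds}. Large free subalgebras of Borcherds algebras were found in \cite{Jurisich}.

Write $\nu>0$ if $\nu\in\Lambda$ is non-zero and both its components are non-negative. By \eqref{eq:table}, $V_\nu$ vanishes unless $\nu>0$ or $-\nu>0$. Let $\Omega_\nu\in V_\nu\otimes V_{-\nu}$ be the inverse of the pairing. Invariance of the form gives, for $\chi\in V_{\lambda'}$ and $\nu>\lambda'>0$,
\be
(1\otimes\ad\chi)\,\Omega_\nu=-(\ad\chi\otimes1)\,\Omega_{\nu-\lambda'}\,.
\label{eq:inv}
\ee
For $\phi\in V_\lambda$ with $\lambda>0$ define the finite sum
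\be
\delta\phi=\sum_{0<\nu<\lambda}(1\otimes\ad\phi)\,\Omega_\nu\ \in\bigoplus_{0<\nu<\lambda}V_\nu\otimes V_{\lambda-\nu}\,.
\ee
This vanishes on the generators. For (R3) the sum is empty, and for (R2) it involves only $f$ at rest on three massive legs of the same type.

To compute $\delta[\phi,\chi]$, consider the sum of $(1\otimes\ad\phi\,\ad\chi)\,\Omega_\nu$ over $0<\nu<\lambda+\lambda'$. It splits into four parts.
\begin{itemize}
\item The terms with $\nu<\lambda'$ give $(1\otimes\ad\phi)\,\delta\chi$.
\item The term $\nu=\lambda'$ gives $\chi\otimes[\phi,\lambda']=-(\lambda,\lambda')\,\chi\otimes\phi$.
\item The terms with $\nu>\lambda'$ give $-(\ad\chi\otimes1)\,\delta\phi$, by \eqref{eq:inv}.
\item The remaining terms vanish, because for them $V_{\lambda'-\nu}=0$.
\end{itemize}
Subtracting the same sum with $\phi$ and $\chi$ exchanged, we obtain
\be
\delta[\phi,\chi]=\phi\cdot\delta\chi-\chi\cdot\delta\phi+(\lambda,\lambda')\,(\phi\otimes\chi-\chi\otimes\phi)\,,
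\label{eq:cocycle}
\ee
where the dot is the adjoint action on both factors.

Let $X\in L$ have charge $\lambda$, and write it as a linear combination of nested brackets of generators. Applying the rule \eqref{eq:cocycle} to this expression inside $L$, with the value zero on generators, produces an element $\Delta\in L\otimes L$. Both factors of $\Delta$ have charge strictly below $\lambda$, and
\be
(\pi\otimes\pi)\,\Delta=\delta(\pi X)\,.
\label{eq:lift}
\ee
Now apply the bracket $L\otimes L\to L$ to $\Delta$. By \eqref{eq:cocycle} and induction on the length, a nested bracket of generators with charges $\lambda_i$ is returned multiplied by $\sum_{i\neq j}(\lambda_i,\lambda_j)$. This number depends only on $\lambda$. It equals
\be
\gamma=2nw\,(\lambda_A,\lambda_B)\quad\text{for }\lambda=n\lambda_A+w\lambda_B\,,\qquad \gamma=k(k-1)\,(\lambda_0,\lambda_0)\quad\text{for }\lambda=k\lambda_0\,.
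\ee
So the bracket maps $\Delta$ to $\gamma X$. Because the section condition is violated, $\gamma$ vanishes only at the charges of the generators.

We finish by induction on the charge. At the charges of the generators $\pi$ is the identity. At any other $\lambda$, suppose that $\pi X=0$ and that $\pi$ is injective at all lower charges. Then \eqref{eq:lift} gives $\Delta=0$, hence $\gamma X=0$ and $X=0$. This proves the claim.

\subsection{Counting the States}

It remains to find the graded dimensions of $L$. For (R2), the enveloping algebras of $\fa$ and $\fb$ have the generating functions $P(q)$ and $P(r)$, by \eqref{eq:tower}. The enveloping algebra of their free product has a basis of alternating words, counted by
\be
\frac{P(q)\,P(r)}{1-(P(q)-1)(P(r)-1)}\,.
\label{eq:words}
\ee
If odd elements are counted with a minus sign, $P$ becomes 1 and so does \eqref{eq:words}. By the Poincar\'e-Birkhoff-Witt theorem, each graded piece of $L$ is therefore half even and half odd. Let $\ell(n,w)$ be its dimension. The same theorem now gives
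\be
\prod_{n,w\geq1}\left(\frac{1+q^nr^w}{1-q^nr^w}\right)^{\ell(n,w)/2}=\frac{1}{1-(P(q)-1)(P(r)-1)}\,.
\label{eq:product}
\ee
Take the logarithm, use $\frac12\ln\frac{1+x}{1-x}=\sum_{j\,\mathrm{odd}}x^j/j$, and apply M\"obius inversion over the odd integers. The result is \eqref{eq:bound}. The factor $S(K)$ multiplies the number of states by 16, and (R2) follows.

For (R3) the enveloping algebra is the tensor algebra of $V_{\lambda_0}$, with generating function $1/(1-Dq)$. The same steps give \eqref{eq:raybound}.

Finally, suppose the BPS charges violate \eqref{eq:section}. Then there is a quarter-BPS multiplet, either from the outset or by \eqref{eq:obstruction}. Let $M_0$ be its mass. We have $D\geq256$ and $\ell_k\sim D^k/k$ for large $k$, and these states have mass $kM_0$. So (R1) holds for every $\beta<(\ln256)/M_0$, and the proof is complete.

A theory with finitely many 12-dimensional fields has a bounded number of states for each Fourier mode. It has $O(M^3)$ BPS states below the mass $M$, which is incompatible with exponential growth. \emph{The BPS spectrum of every such theory obeying (A1)--(A3) therefore lies on the M-theory section or on the IIB section.}

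\subsection{Comparison with the Type II String}

The type II string on a circle has $256\,c_{nw}$ BPS states with momentum $n$ and winding $w$ \cite{DH}. The term linear in $r$ in \eqref{eq:bound} gives $\ell(n,1)=16c_n$. The bound is thus attained for every $n$ at $w=1$, and by symmetry for every $w$ at $n=1$. These states have unbounded spin, since they include the $n$-th symmetric power of the vector in $V_{\lambda_A}$. The first few values are
\be
\begin{array}{|l|cccc|}\hline
(n,w)&(1,1)&(2,1)&(3,1)&(2,2)\\ \hline
\text{lower bound }\ell(n,w)&256&2304&15360&53504\\
\text{type II string }16\,c_{nw}&256&2304&15360&84224\\ \hline
\end{array}
\ee
where $\ell(2,2)=144^2+\frac12\,256^2$.

The bound also controls the Hagedorn temperature. By \eqref{eq:product}, the sum of $e^{-\beta M}$ over BPS states diverges for $\beta\leq\beta_0$, where
\be
\big(P(e^{-\beta_0a})-1\big)\big(P(e^{-\beta_0b})-1\big)=1\,.
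\ee
We have $\ln P(e^{-x})\sim2\pi^2/x$ for small $x$ and $P(e^{-x})-1\sim16e^{-x}$ for large $x$. Hence
\be
\beta_0\sqrt{ab}\to\pi\sqrt2\qquad\text{as }a/b\to0\text{ or }\infty\,.
\ee
In the string $ab=1/\alpha'$ and $\ln c_{nw}\sim2\pi\sqrt{2nw}$, so its BPS sum has the critical value $\beta=\pi\sqrt{2\alpha'}$. The bound reproduces this value in both limits.

In the language of F-theory, a mode with primitive momentum on the torus is a $(p,q)$ string wound once around the IIB circle. If a theory contains this mode together with the first IIB Kaluza-Klein mode, then by (R2) it has at every level at least as many BPS states as that string.

\section{Outlook}

We have shown that, under (A1)--(A3), the restriction to one section in \cite{BBMR,Rudolph} is shared by every theory with finitely many 12-dimensional fields. The result concerns tree amplitudes around a maximally supersymmetric flat vacuum. It does not apply to purely bosonic theories or to backgrounds without such a vacuum, and it places no condition on the charges of long multiplets.

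For $n,w\geq2$ we do not know whether \eqref{eq:bound} is optimal. We used \eqref{eq:jacobi} only at rest, although it holds for all the momenta \eqref{eq:family}. Its higher orders in $\rho$ may force the remaining states of the multiply wound string.

The bound applies separately to every direction in the $\vec a$ plane. A perturbative string contains only one such direction. We know of no theory obeying (A1)--(A3) with two independent directions together with the IIB tower, and deciding whether one exists would settle whether F-theory has a classical limit that depends on all twelve coordinates.

The alternative between Kaluza-Klein towers and an exponential density of states resembles the emergent string conjecture \cite{LLW}, for which bottom-up arguments were given in \cite{BMW}. Here it follows at a fixed point of moduli space from supersymmetry and factorisation. It would be interesting to extend it to the higher groups $E_{d(d)}$, where two half-BPS charges need not preserve a common real supersymmetry.

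\end{document}
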